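\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Extended Hodge Theory for Fibred Cusps without a Parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hunsicker showed that the intersection cohomology of a pseudomanifold with one singular stratum and a geometrically flat link bundle is represented by extended weighted $L^2$ harmonic forms for a fibred cusp metric. We give a short proof that needs neither a pseudodifferential calculus at infinity nor asymptotic expansions. One estimate on the exterior derivative shows that the Kodaira decomposition survives a small change of weight, and the theorem follows from this decomposition. The argument applies to every link bundle and to every metric quasi-isometric to a fibred cusp metric.
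\end{abstract}

\section{Introduction}

On a closed Riemannian manifold, the Hodge theorem is a formal consequence of the decomposition of forms into exact, coexact and harmonic parts. On a complete manifold this decomposition holds in $L^2$ only after taking closures, and the $L^2$ harmonic forms may miss part of the cohomology. For cylindrical ends, Atiyah, Patodi and Singer \cite{APS} recovered the missing classes from harmonic forms that just fail to be square integrable. Melrose \cite{Me} later treated these extended harmonic forms with the b-calculus.

For cusps, the relevant topological theory is intersection cohomology, as in the work of Zucker \cite{Z}. Hausel, Hunsicker and Mazzeo \cite{HHM} identified the $L^2$ harmonic forms of a fibred cusp metric in these terms, and M\"uller \cite{Mu} found harmonic representatives of de Rham classes under restrictions on the fibration. Hunsicker \cite{Hu} then represented the intersection cohomology of every perversity by extended harmonic forms, a result applied in \cite{BH}. Her proof, the only one we know of, rests on Fredholm and regularity theorems for $d+\delta$ and for the Laplacian, which come from the split parametrix of Grieser and Hunsicker \cite{GH}. Softer arguments are known for weights at which $d$ has closed range \cite{HR}, and for the $L^2$ harmonic forms of ALC metrics \cite{FHN}. Here we give a soft argument for the theorem of \cite{Hu}, whose content lies at the weights where the range of $d$ is not closed.

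Let $X$ be a compact oriented pseudomanifold of dimension $n$ with one smooth singular stratum $B$, which may be a boundary. Let $\phi:Y\to B$ be the link bundle, with fibre $F$ of dimension $f$. The manifold $M=X-B$ has an end $U\cong(0,1)_x\times Y$, and we extend $x$ to a smooth positive function on $M$. In the coordinate $t=-\log x$, a product type fibred cusp metric is given on $U$ by
\[
g_0=dt^2+\phi^*ds_B^2+e^{-2t}h,
\]
where $h$ is a metric on the fibres, extended by zero on a horizontal distribution. It is \emph{geometrically flat} if the metric $\phi^*ds_B^2+h$ on $Y$ is, locally over $B$, a Riemannian product. An \emph{admissible perturbation} adds $x^2$ times a quadratic form in $dx/x$, $dy_i$, $x\,dz_j$ with coefficients smooth up to $x=0$, where $y$ and $z$ are base and fibre coordinates. All these metrics, and the general fibred cusp metrics of \cite{Hu}, are quasi-isometric to $g_0$.

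For $q\in\mathbb R-\mathbb Z$, let $IH^*_q(X,B)$ be the intersection cohomology whose value on the cone over $F$ is $H^k(F)$ in degrees $k<q$ and zero in degrees $k>q$. It equals $H^*(X,B)$ for $q<0$ and $H^*(M)$ for $q>f$.

Fix a smooth metric $g$ quasi-isometric to $g_0$ and a weight $c\in\mathbb R$, and put
\[
p=\frac f2-c,\qquad *_c=x^{-2c}*,\qquad \langle\alpha,\beta\rangle=\int_M\alpha\wedge *_c\beta .
\]
Let $\delta$ be the formal adjoint of $d$ for this pairing, and let $D=d+\delta$ and $\Delta=D^2$. The weighted and the extended harmonic forms are
\begin{align*}
\calH^j_{L^2}(M,g,c)&=\{\omega\in x^cL^2\Omega^j(M,g)\mid D\omega=0\},\\
\calH^j_{ext}(M,g,c)&=\{\omega\in \textstyle\bigcap_{\epsilon>0}x^{c-\epsilon}L^2\Omega^j(M,g)\mid D\omega=0\}.
\end{align*}
In the statements below, $\epsilon>0$ is sufficiently small. The first is Theorem 1.1 of \cite{Hu}, due for $c=0$ to \cite{HHM}. We obtain it on the way to the main theorem.

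\begin{thm}\label{l2}
For any link bundle and any $g$ quasi-isometric to $g_0$, taking cohomology classes gives an isomorphism
\[
\calH^j_{L^2}(M,g,c)\cong\im\left(IH^j_{p-\epsilon}(X,B)\to IH^j_{p+\epsilon}(X,B)\right).
\]
The pairing $\int_M\alpha\wedge\beta$ between $\calH^j_{L^2}(M,g,c)$ and $\calH^{n-j}_{L^2}(M,g,-c)$ is nondegenerate. For $c=0$ its signature is the middle perversity perverse signature of $X$.
\end{thm}

The main theorem is Theorem 1.2 of \cite{Hu}, where it is proved for admissible perturbations of geometrically flat metrics. We do not need that hypothesis.

\begin{thm}\label{ext}
Take any link bundle and any $g$ quasi-isometric to $g_0$. Let $S_c$ and $T_c$ be the null spaces of $\Delta$ in $x^{c-\epsilon}L^2$ in degrees $j-1$ and $j+1$. Then
\[
\calH^j_{ext}(M,g,c)=dS_c\oplus\delta T_c\oplus\calH^j_{L^2}(M,g,c),
\]
the summands do not depend on $\epsilon$, and
\begin{align*}
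IH^j_{p+\epsilon}(X,B)&\cong\delta T_c\oplus\calH^j_{L^2}(M,g,c),\\
IH^j_{p-\epsilon}(X,B)&\cong dS_c\oplus\calH^j_{L^2}(M,g,c).
\end{align*}
\end{thm}

The first isomorphism takes a form to its class. The second is obtained by duality, as it is in \cite{Hu}. That paper takes the null spaces inside a Sobolev space which serves as the domain of $D$. We will see that $D$ maps $S_c$ and $T_c$ into $x^{c-\epsilon}L^2$ automatically.

For the metrics of \cite{Hu}, the second isomorphism can also be written using boundary values. This recovers the refinements in Theorems 1.3 and 1.4 of that paper. They are consequences of Theorem \ref{ext} and play no part in its proof.

\begin{thm}\label{bdry}
Let $g$ be an admissible perturbation of a geometrically flat metric, let $p$ be an integer, and put $V^j=\calH^{j-p}(B,\calH^p(F))$. On the end, every extended harmonic form can be written uniquely as
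\begin{equation}\label{expansion}
\omega=u+dt\wedge v+\tilde\omega,\qquad u,v\in V,\quad \tilde\omega\in x^{c+\epsilon}L^2 .
\end{equation}
The maps $\bd_T\omega=u$ on $\delta T_c$ and $\bd_S\omega=v$ on $dS_c$ are injective. Taken over all degrees, their images are orthogonal complements in $V$, so the sum of the images is Lagrangian in $V\oplus V$. There is an exact sequence
\begin{equation}\label{les}
\cdots\to V^{j-1}\xrightarrow{\partial}IH^j_{p-\epsilon}(X,B)\xrightarrow{\iota}IH^j_{p+\epsilon}(X,B)\xrightarrow{\res}V^j\to\cdots,
\end{equation}
and $\omega+\gamma\mapsto\partial\bd_S\omega+[\gamma]$ is an isomorphism from $dS_c\oplus\calH^j_{L^2}(M,g,c)$ to $IH^j_{p-\epsilon}(X,B)$.
\end{thm}

The idea of the proof is that an exact form in $x^{c-a}L^2$, multiplied by $x^a$, lies within relative distance $O(a)$ of the exact forms in $x^cL^2$. The same holds for coexact forms. The summands of the Kodaira decomposition therefore stay almost orthogonal in $x^{c-a}L^2$, and so they decompose that space as well. Conjugation by a small exponential weight is familiar from Combes and Thomas \cite{CT}, and the estimate is similar in spirit to the stability of the Hodge decomposition used by Iwaniec and Sbordone \cite{IS}. The use of the neighbouring weights $c\pm\epsilon$ comes from \cite{Me} and \cite{HHM}.

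\section{Background}

Choose a smooth function $r\geq0$ on $M$ that vanishes outside $\{t>1\}$ and depends only on $t$, with $0\le r'\le1$ and with $r'=1$ for $t\geq2$. A prime always denotes $\partial_t$. Let $L_a$ be the Hilbert space of forms in $x^{c-a}L^2$, with norm
\[
\|\omega\|_a=\|e^{-ar}\omega\|_0,\qquad \|\omega\|_0^2=\langle\omega,\omega\rangle .
\]
These spaces increase with $a$, and $\langle\,,\rangle$ makes $L_{-a}$ the dual of $L_a$. The operator $\delta$ does not change with $a$. Fix $a_0\in(0,1)$ such that no integer $k$ satisfies $0<|k-p|\le a_0$. We always take $|a|\le a_0$, and constants $C$ are independent of $a$.

Let $E_a$ and $E_a^*$ be the closures in $L_a$ of $d\Omega_0^*(M)$ and $\delta\Omega_0^*(M)$, where $\Omega^*_0(M)$ denotes the smooth compactly supported forms. Let $\chi_\ell=\chi(r/\ell)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $|d\chi_\ell|\le C/\ell$, cutting off and mollifying gives
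\begin{equation}\label{cutoff}
L_a\cap dL_a\subset E_a,\qquad L_a\cap\delta L_a\subset E_a^*,
\end{equation}
with derivatives taken as distributions. Write $\calH=\bigoplus_j\calH^j_{L^2}(M,g,c)$. This is the space of closed and coclosed forms in $L_0$, so we have Kodaira's orthogonal decomposition
\begin{equation}\label{kodaira}
L_0=E_0\oplus E_0^*\oplus\calH .
\end{equation}
The operator $*_c$ is an isometry from $L_a$ to the corresponding space for the weight $-c$, and it exchanges $d$ and $\delta$ up to sign. Thus a statement proved about $E_a$ for all $c$ gives the analogous statement about $E^*_a$.

For a form $\alpha$ on $Y$, let $\alpha_k$ be its component of fibre degree $k$, and let $\alpha_{>p}$, $\alpha_{\le p}$ and so on be the corresponding sums. Up to uniform equivalence, the squared $L_a$ norm of $\alpha(t)+dt\wedge\beta(t)$ over $U$ is
\begin{equation}\label{norm}
\int_0^\infty e^{-2at}\left(|\alpha|_t^2+|\beta|_t^2\right)dt,\qquad |\alpha|_t^2:=\sum_ke^{2(k-p)t}\|\alpha_k\|_{L^2(Y)}^2 .
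\end{equation}
The space $\calF_k$ of forms of fibre degree at most $k$ does not depend on the horizontal distribution: it consists of the forms that vanish whenever $k+1$ arguments are vertical. Call an operator \emph{filtered} if it is bounded on $L^2(Y)$ and preserves every $\calF_k$. A filtered operator is bounded for $|\cdot|_t$, uniformly in $t\geq0$.

We will use Hardy's inequality for Hilbert space valued functions on $(t_0,\infty)$:
\begin{equation}\label{hardy}
\|e^{\lambda t}Ju\|_{L^2}\le\frac{\|e^{\lambda t}u\|_{L^2}}{|\lambda|},\qquad
Ju(t)=\begin{cases}-\int_t^\infty u&\text{if }\lambda>0,\\[2pt] \int_{t_0}^tu&\text{if }\lambda<0.\end{cases}
\end{equation}
It holds because $e^{\lambda t}Je^{-\lambda t}$ is convolution with a function of $L^1$ norm $1/|\lambda|$.

From topology we need the sheaf characterisation of intersection cohomology \cite{GM}; see \cite[\S2.2]{HHM} for the extended range of perversities. Suppose a bounded complex of fine sheaves on $X$ resolves the constant sheaf on $M$. Suppose also that its stalk cohomology along $B$ vanishes in degrees $k>q$ and restricts isomorphically to $H^k(F)$ in degrees $k<q$. Then its global sections compute the finite dimensional space $IH^*_q(X,B)$, and inclusions of such complexes induce the natural maps between perversities.

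The following consequence is known from \cite{Z} and \cite[Proposition 2]{HHM}. We include the standard calculation.

\begin{lemma}\label{weighted}
For $0<|a|\le a_0$, the complex $C_a=\{\omega\in L_a\mid d\omega\in L_a\}$ computes $IH^*_{p+a}(X,B)$, and both inclusions in \eqref{cutoff} are equalities.
\end{lemma}

\begin{proof}
The forms that lie in $C_a$ locally on $X$ make up a complex of sheaves. It is fine, since partitions of unity that are pulled back from $B$ far out on the end have bounded differentials.

On a product with an interval, consider $\omega\mapsto\int_s^y\partial_y\lrcorner\,\omega$, averaged over $s$ against a bump function. This is a homotopy from the identity to a projection onto the forms pulled back from the other factor, and it is $L^2$ bounded if the interval is bounded. Applied in each coordinate of a cube $Q$, it gives the $L^2$ Poincar\'e lemma. So our complex resolves the constant sheaf on $M$.

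Near a point of $B$ we work on $(t_0,\infty)\times Q\times F$, where we may use a product metric on $Q\times F$. The Hodge homotopy $\delta_F\Delta_F^{-1}$ lowers fibre degree, so it is bounded for \eqref{norm}. It reduces us to forms on $(t_0,\infty)\times Q$ with values in $\calH^k(F)$ and weight $e^{2\lambda t}$, where $\lambda=k-p-a\neq0$. If $\lambda>0$, then $J(\partial_t\lrcorner\,\omega)$ contracts this complex, by \eqref{hardy}. If $\lambda<0$, constants are square integrable, and the averaged homotopy in $t$ is bounded by \eqref{hardy}. Together with the Poincar\'e lemma on $Q$, it leaves exactly $\calH^k(F)$. This is the required stalk cohomology.

Finally, $d$ is bounded from $C_a$, with the graph norm, to the closed forms in $L_a$. Its cokernel is finite dimensional, so its range is closed and equals $E_a$. Applying $*_c$ gives the statement for $\delta$.
\end{proof}

We also need a homotopy on the closed manifold $Y$. For the metrics in the main theorem of \cite{Hu}, only the first paragraph of the proof is required.

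\begin{lemma}\label{homotopy}
There are filtered operators $K$ and $\Pi$ on the smooth forms on $Y$, with $\Pi$ of finite rank, such that
\[
1=d_YK+Kd_Y+\Pi .
\]
In particular, $\Pi$ commutes with $d_Y$.
\end{lemma}

\begin{proof}
If $Y$ is locally a Riemannian product, then $\Delta_Y$ preserves fibre degree and $\delta_Y$ does not raise it. Take $\Pi$ to be the harmonic projection and $K=\delta_Y\Delta_Y^{-1}(1-\Pi)$.

In general, write $1=\sum\psi_i^2$ on $B$, with each $\psi_i$ supported in a coordinate ball. Identify the part of $Y$ over this ball with an open subset of $(\text{torus})\times F$, and let $K_i,\Pi_i$ be the operators just described for that product. With $\widetilde K=\sum\psi_iK_i\psi_i$ we have
\[
d_Y\widetilde K+\widetilde Kd_Y=1-R,\qquad
R=\sum_i\big(\psi_i\Pi_i\psi_i-d\psi_i\wedge K_i\psi_i+\psi_iK_i\,d\psi_i\wedge\big).
\]
The operator $R$ is filtered, commutes with $d_Y$, and gains one derivative. So it is compact on each Sobolev space $H^s\cap\calF_k$, $s\ge0$. By the Fredholm alternative, its resolvent along a small circle about $1$ is bounded on all these spaces. Integrating over that circle, put
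\[
\Pi=\frac1{2\pi i}\oint(z-R)^{-1}dz,\qquad G=\frac1{2\pi i}\oint(z-R)^{-1}\frac{dz}{z-1}.
\]
Both are filtered, preserve smoothness and commute with $d_Y$. The Riesz projection $\Pi$ has finite rank, and $G(1-R)=1-\Pi$. Take $K=G\widetilde K$.
\end{proof}

\section{Proof of Theorem \ref{l2}}

The following estimate carries all of the analysis at the critical weight.

\begin{lemma}\label{key}
For $0<a\le a_0$ and $\omega\in E_a$,
\[
\dist_{L_0}(e^{-ar}\omega,E_0)\le Ca\,\|\omega\|_a .
\]
The same holds with $E_a^*$ and $E_0^*$ in place of $E_a$ and $E_0$.
\end{lemma}

\begin{proof}
The second statement follows from the first by applying $*_c$. For the first, we may assume $\omega=d\eta$ with $\eta\in\Omega_0^*(M)$. Put $w=r'e^{-ar}$, a function of $t$ that vanishes for $t\le1$. Since
\[
e^{-ar}\omega=d(e^{-ar}\eta)+a\,w\,dt\wedge\eta,
\]
we must show that $w\,dt\wedge\eta$ lies within $C\|\omega\|_a$ of $E_0$. Call a family $\sigma(t)$ of forms on $Y$ \emph{controlled} if $\int_0^\infty e^{-2at}|\sigma|_t^2\,dt\le C\|\omega\|_a^2$. In that case $\|w\,dt\wedge\sigma\|_0\le C\|\omega\|_a$.

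\smallskip
\emph{Step 1: reduction to finite dimensions.} On $U$ write $\eta=\alpha+dt\wedge\beta$, and set $\xi=\alpha+d_Y\int_t^\infty\beta$. Then $\omega=d_Y\xi+dt\wedge\xi'$, so $d_Y\xi$ and $\xi'$ are controlled. With $u=\Pi\xi$, Lemma \ref{homotopy} gives
\[
\alpha=d_Y\sigma+Kd_Y\xi+u,\qquad \sigma=K\xi-\textstyle\int_t^\infty\beta .
\]
The family $\sigma$ vanishes for large $t$, so $w\,dt\wedge d_Y\sigma=-d(w\,dt\wedge\sigma)\in E_0$. The family $Kd_Y\xi$ is controlled because $K$ is filtered. It remains to treat $w\,dt\wedge u$. Here $d_Yu=\Pi d_Y\xi$ and $u'=\Pi\xi'$ are controlled. So is $u_{>p}=-\int_t^\infty u'_{>p}$, by \eqref{hardy} with $\lambda=k-p-a\geq k-p-a_0>0$.

\smallskip
\emph{Step 2: removal of the high fibre degrees.} We claim that $u=\theta+\rho$, where $\rho$ and $d_Y\theta$ are controlled, and $\theta$ vanishes for large $t$ and takes values in
\[
W=\{v\in\im\Pi\mid v_{>p}=0,\ (d_Yv)_{\geq p}=0\}.
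\]
In the flat case $u$ is harmonic on $Y$, and $\theta=u_{\le p}$ will do. In general, let $\theta$ be the $L^2(Y)$ projection of $u$ onto $W$. The map $v\mapsto(v_{>p},(d_Yv)_{\ge p})$ is injective on the orthogonal complement of $W$ in the finite dimensional space $\im\Pi$. Since the weights in \eqref{norm} are at least $1$ for $k\ge p$,
\[
\|\rho\|_{L^2(Y)}+\|d_Y\rho\|_{L^2(Y)}\le C\left(|u_{>p}|_t+|d_Yu|_t\right).
\]
The weights are at most $1$ for $k\le p$, so $\rho_{\le p}$ and $(d_Y\rho)_{<p}$ are controlled. Hence so are $\rho=u_{>p}+\rho_{\le p}$ and $d_Y\theta=(d_Yu-d_Y\rho)_{<p}$.

\smallskip
\emph{Step 3: integration of what is left.} Let $\Theta(t)=\int_0^tw\theta$, extended by zero to $M$. Then
\[
w\,dt\wedge\theta=d\Theta-\int_0^tw\,d_Y\theta .
\]
The last term has fibre degrees $k<p$, so its $L_0$ norm is at most $C\|\omega\|_a$, by \eqref{hardy} with $\lambda=k-p$. In particular $d\Theta\in L_0$. For large $t$ the form $\Theta$ is constant, with fibre degrees at most $p$, so $|\Theta|_t$ is bounded. Therefore $\|d\chi_\ell\wedge\Theta\|_0^2=O(1/\ell)$, and $d\Theta=\lim d(\chi_\ell\Theta)$ lies in $E_0$.
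\end{proof}

\paragraph{The map.} A form $\gamma\in\calH$ is closed and lies in $L_a$ for $a>0$. By Lemma \ref{weighted} it has a class in $IH^*_{p+a}(X,B)$, and neither the group nor the class depends on $a\in(0,a_0]$.

\paragraph{Injectivity.} If the class vanishes, then $\gamma\in E_a$ for all such $a$. Letting $a\to0$ in Lemma \ref{key} gives $\gamma\in E_0$, so $\gamma=0$. In particular, $\calH$ is finite dimensional.

\paragraph{The image.} We can now move the Kodaira decomposition to a nearby weight.

\begin{lemma}\label{hodge}
For all sufficiently small $a>0$, there is a topological direct sum
\[
L_a=E_a\oplus E_a^*\oplus\calH .
\]
Moreover, $\calH\subset L_{-a}$.
\end{lemma}

\begin{proof}
The isometry $e^{-ar}:L_a\to L_0$ takes unit vectors of $E_a$, $E_a^*$ and $\calH$ to within $o(1)$ of $E_0$, $E_0^*$ and $\calH$ respectively, uniformly as $a\to0$. For the first two this is Lemma \ref{key}. For the third it follows from dominated convergence, since $\dim\calH<\infty$. The summands in \eqref{kodaira} are orthogonal, so for small $a$, unit vectors from two different spaces have $L_a$ inner product at most $1/4$ in absolute value. Hence
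\[
\|\alpha+\beta+\gamma\|_a^2\geq\tfrac12\left(\|\alpha\|_a^2+\|\beta\|_a^2+\|\gamma\|_a^2\right),\qquad \alpha\in E_a,\ \beta\in E_a^*,\ \gamma\in\calH .
\]
The sum is therefore direct and closed. By \eqref{kodaira} it contains the dense subspace $L_0$, so it is all of $L_a$.

It follows that the annihilator of $E_a\oplus E_a^*$ in $L_{-a}$ has dimension $\dim\calH$. It consists of closed and coclosed forms in $L_{-a}\subset L_0$, so it equals $\calH$.
\end{proof}

Since $\calH\subset L_{-a}$, the classes of its elements come from $IH^*_{p-a}(X,B)$. Conversely, a closed form in $L_{-a}$ lies in $E_0\oplus\calH\subset E_a\oplus\calH$, so it is cohomologous in $C_a$ to an element of $\calH$. This proves the isomorphism in Theorem \ref{l2}.

The pairing is nondegenerate because $*_c$ maps $\calH^j_{L^2}(M,g,c)$ onto $\calH^{n-j}_{L^2}(M,g,-c)$ and $\int_M\gamma\wedge*_c\gamma=\|\gamma\|_0^2$. For $c=0$, the perverse signature is the signature of the intersection form on the image of $IH^*_{f/2-a}(X,B)$ in $IH^*_{f/2+a}(X,B)$. That form is $\int_M\alpha\wedge\beta$ on closed representatives in $L_{-a}$, and we may take these in $\calH$. \qed

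\section{Proof of Theorem \ref{ext}}

Fix $a=\epsilon$ as in Lemma \ref{hodge}, and put
\[
A=E_a\cap\ker\delta,\qquad A^*=E_a^*\cap\ker d,\qquad N=L_a\cap\ker\Delta .
\]
These spaces are graded by degree, and they consist of smooth forms by interior elliptic regularity. Forms in $E_a$ are closed and forms in $E^*_a$ are coclosed, so Lemma \ref{hodge} gives
\begin{equation}\label{kernels}
L_a\cap\ker d=E_a\oplus A^*\oplus\calH,\qquad L_a\cap\ker\delta=A\oplus E_a^*\oplus\calH .
\end{equation}

\begin{lemma}\label{null}
We have $A=dN$, $A^*=\delta N$ and $L_a\cap\ker D=A\oplus A^*\oplus\calH$.
\end{lemma}

\begin{proof}
Let $\eta\in N$ have pure degree, and let $\psi=\chi_\ell e^{-ar}$. Since $D^2\eta=0$,
\[
\|\psi D\eta\|_0^2=\langle\eta,D(\psi^2D\eta)\rangle\le2\,\big\||d\psi|\,\eta\big\|_0\,\|\psi D\eta\|_0\le C\|\eta\|_a\|\psi D\eta\|_0 .
\]
Letting $\ell\to\infty$ gives $D\eta\in L_a$. As $d\eta$ and $\delta\eta$ have different degrees, both lie in $L_a$. Thus $d$ and $\delta$ preserve $N$. For $\eta\in N$ it follows from \eqref{cutoff} that
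\[
d\delta\eta=-\delta d\eta\in E_a\cap E_a^*=0 ,
\]
so $dN\subset A$ and $\delta N\subset A^*$.

Conversely, by Lemma \ref{weighted} any $\omega\in E_a$ is $d\eta$ for some $\eta\in L_a$. Discarding the components of $\eta$ in $E_a\oplus\calH$, we may take $\eta$ to be coclosed. If $\omega\in A$, then $\Delta\eta=\delta\omega=0$. Hence $A=dN$, and in the same way $A^*=\delta N$.

Finally, if $\omega\in L_a$ and $D\omega=0$, then $\omega\in N$, so $d\omega=-\delta\omega\in E_a\cap E_a^*=0$. Thus $L_a\cap\ker D$ is the intersection of the two spaces in \eqref{kernels}.
\end{proof}

In degree $j$ we therefore have $A=dS_c$ and $A^*=\delta T_c$. By Lemma \ref{weighted} and \eqref{kernels},
\[
IH^*_{p+a}(X,B)=(L_a\cap\ker d)/E_a\cong A^*\oplus\calH .
\]
For the other perversity, use the duality between $L_{-a}$ and $L_a$. The annihilator of $E_{-a}$ is $L_a\cap\ker\delta$. The space $L_{-a}\cap\ker d$ is the annihilator of $E_a^*$, so its own annihilator is $E_a^*$. Hence $\langle\,,\rangle$ gives a canonical isomorphism
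\[
IH^*_{p-a}(X,B)^\vee=\big((L_{-a}\cap\ker d)/E_{-a}\big)^\vee\cong(L_a\cap\ker\delta)/E_a^*\cong A\oplus\calH ,
\]
where $\vee$ denotes the dual space. The quotient inner product from $L_{-a}$ identifies $IH^j_{p-a}(X,B)$ with its dual, and we have the second isomorphism.

The two isomorphisms show that $A$ and $A^*$ have finite dimensions independent of $a$. These spaces increase with $a$, so they do not depend on it. By Lemma \ref{null}, neither does $L_a\cap\ker D$, and therefore
\[
\calH^*_{ext}(M,g,c)=L_a\cap\ker D=dN\oplus\delta N\oplus\calH .
\]
This proves Theorem \ref{ext}. \qed

\medskip
By construction, $*_c$ takes $A\oplus\calH$ for the weight $c$ onto $A^*\oplus\calH$ for the weight $-c$. This is the Poincar\'e duality of \cite[Theorem 1.4]{Hu}.

\section{Proof of Theorem \ref{bdry}}

We keep the notation of the last section. The metric on $Y$ is now locally a product, and $V$ is the space of harmonic forms on $Y$ of fibre degree $p$. Let $m=\dim V$.

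\paragraph{The exact sequence.} Repeat the local calculation of Lemma \ref{weighted} on all of $U$, with the Hodge homotopy of $Y$ in place of that of $F$. It shows that the cohomology of $C_{\pm a}(U)$ is the space of harmonic forms on $Y$ with fibre degrees less than $p\pm a$. So the complex $C_a/C_{-a}\cong C_a(U)/C_{-a}(U)$ has cohomology $V$, which gives \eqref{les}. By Theorems \ref{l2} and \ref{ext},
\[
\dim A+\dim A^*=\dim\ker\iota+\dim\operatorname{coker}\iota=m .
\]

\paragraph{Boundary values.} For $u,v\in V$ put $\zeta=r'(u+dt\wedge v)$. This lies in $L_s$ for every $s>0$, and it lies in $L_0$ only if $u=v=0$. For $t\geq2$ it is closed. For the unperturbed metric, $*_c\zeta=\pm dt\wedge*_Yu\pm*_Yv$ is closed there too. The perturbation changes $*_c\zeta$ by a term of relative size $x^2$, and applying $d$ costs at most one power of $x$. Thus $d\zeta,\delta\zeta\in L_{-a}$.

The proof of Lemma \ref{null} shows that the range of $D$, on its maximal domain in $L_a$, contains $E_a\oplus E_a^*$. This is closed and of finite codimension, so the range is closed. By the closed range theorem, we can solve $D\tilde\omega=-D\zeta$ with $\tilde\omega\in L_{-a}$ whenever $D\zeta$ annihilates $A\oplus A^*\oplus\calH$. It always annihilates $\calH$, because $D\zeta\in E_a\oplus E^*_a$.

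We therefore have $m$ linear conditions on the $2m$ dimensional space of pairs $(u,v)$. The solutions give at least $m$ extended harmonic forms $\zeta+\tilde\omega$ that are independent modulo $\calH$. Together with $\calH\subset L_{-a}$, they must span $\calH^*_{ext}(M,g,c)$. This proves \eqref{expansion}.

\paragraph{The splitting.} Since $dt\wedge v=d(tv)$, a form as in \eqref{expansion} has $\res[\omega]=u$. So $u=0$ on $A$, and applying $*_c$ shows that $v=0$ on $A^*$. If $u=v=0$ then $\omega\in\calH$, so $\bd_S$ and $\bd_T$ are injective. For $\omega_1\in A^*$ and $\omega_2\in A$,
\[
0=\langle d(\chi_\ell\omega_1),\omega_2\rangle=\langle d\chi_\ell\wedge\omega_1,\omega_2\rangle\longrightarrow-\langle\bd_T\omega_1,\bd_S\omega_2\rangle_Y
\]
as $\ell\to\infty$. The two images are thus orthogonal, and their dimensions add up to $m$.

Finally, $\ker\partial=\im\res=\im\bd_T$, so $\partial\circ\bd_S$ maps $A$ isomorphically onto $\ker\iota$. By Theorem \ref{l2}, the classes of $\calH$ form a complement to $\ker\iota$. This gives the last isomorphism of the theorem. \qed

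\medskip
Under these identifications, $\partial$ is orthogonal projection onto $\im\bd_S$ followed by $\bd_S^{-1}$, the map $\iota$ is projection onto $\calH$, and $\res$ is $\bd_T$. This is the commutative diagram of \cite[Theorem 1.3]{Hu}.

\end{document}
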